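# Failure time and crack nucleation in a disordered solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The failure time of an elastic solid with random bond energies is calculated as a function of load, temperature and size. The cracks are coplanar but have arbitrary shapes, and they open and heal by thermal activation. We prove an exact formula for the exponential rate of the failure probability at small load, valid at any temperature and for any increasing sequence of load steps. At constant load it yields Pomeau's law with an effective temperature in closed form. For variable load it shows that the linear damage integral has the correct exponent at weak disorder. At strong disorder a specimen can break while that integral is still exponentially small.

&nbsp;

A solid loaded below its strength can survive for a long time and then break suddenly. If the delay is the time needed to nucleate a Griffith crack thermally [1,2], the lifetime under a stress $P$ in three dimensions is

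$$\tau(P)=\tau_0\exp[(P_0/P)^4],\qquad P_0^4\propto \eta^3Y^2/kT, \tag{1}$$

where $\eta$ is the surface energy and $Y$ is Young's modulus. Guarino, Ciliberto and Garcimartín [3] found that eq. (1) fits the lifetimes of wood and fiberglass. For variable loads they proposed that failure occurs when

$$\int \frac{dt}{\tau(P(t))}=1, \tag{2}$$

a form of Miner's linear damage rule [4]. They also inferred a temperature of about 3000 K, which they attributed to disorder.

Later work showed that disorder amplifies thermal noise in fiber bundles [5–8], although with a load dependence different from eq. (1). The closest theory is that of Arndt and Nattermann [9], who estimated the probability that Gaussian disorder removes the Griffith barrier at $T=0$. They obtained a "disorder temperature" for a straight crack and, up to a numerical factor, for a circular one. Kierfeld and Vinokur [10] added the thermal motion and arrest of a crack tip in a plate. Zaiser et al. [11] treated non-Gaussian disorder for one-dimensional cracks, and left open the case of a two-dimensional crack whose shape adjusts to the disorder. More generally, the idea that rare weak regions control nucleation was developed by Karpov and Oxtoby [12] and Sear [13]. Bodineau, Graham and Wouts [14] used it to bound the relaxation time of the dilute Ising model.

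We use the same idea to solve a model in which two-dimensional crack shapes, non-Gaussian disorder, temperature and load history are present together. The upper and lower bounds that we prove have the same exponent. The solution determines the effective temperature and gives the law that replaces eq. (2).

Consider an infinite isotropic solid under a tension $P$ normal to a plane. The plane is divided into square cells, whose side $d$ is the unit of length. A configuration $\omega$ is a set of broken cells. In linear elasticity it releases the energy $\varepsilon W(\omega)$, where

$$\varepsilon=\frac{4P^2d^3}{\pi Y'},\qquad W(\omega)=\max_\varphi\Big\{2\int\varphi-Q(\varphi)\Big\},\qquad Q(\varphi)=\frac1{2\pi^2}\iint\frac{[\varphi(x)-\varphi(y)]^2}{|x-y|^3}. \tag{3}$$

Here $Y'$ is the plane strain modulus, and $\varphi$, which is proportional to the crack opening, vanishes outside $\omega$. The maximizer is nonnegative and satisfies $Q(\varphi)=W$. For a disc of radius $r$ it is $(r^2-|x|^2)^{1/2}$, and $W=w(r)\equiv2\pi r^3/3$ [15].

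Breaking cell $x$ costs $\gamma_x$, so the energy is $\sum_{x\in\omega}\gamma_x-\varepsilon W(\omega)$. Each cell is updated at rate one, which fixes the unit of time. Its new state is drawn from the Gibbs distribution at $\beta=1/kT$, given the other cells. At zero load it is therefore broken with probability

$$p_x=e^{-\beta g_x},\qquad g_x=kT\ln(1+e^{\beta\gamma_x}).$$

Thus $g_x\simeq\gamma_x$ when $\gamma_x\gg kT$. The $g_x$ are frozen, independent and identically distributed, with mean $\bar g=2\eta d^2$ and finite variance $\sigma^2$. Their law enters through

$$\psi(\lambda)=-\ln\langle e^{-\lambda g}\rangle,\qquad g_\lambda=\psi'(\lambda)=\frac{\langle ge^{-\lambda g}\rangle}{\langle e^{-\lambda g}\rangle},\qquad b_\lambda=\frac\pi3g_\lambda^3 . \tag{4}$$

The tilted mean $g_\lambda$ is nonincreasing, with $g_0=\bar g$. The Griffith barrier of a uniform material with cell energy $g_\lambda$ is $b_\lambda/\varepsilon^2$.

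Cells may break only inside a circular *facet* of radius $M/\varepsilon$, where $M>3\bar g/2$ is arbitrary and fixed. (The mean critical radius is $\bar g/\varepsilon$.) The facet starts intact and fails when all its cells are broken. We write $p$ for its failure probability, averaged over noise and disorder, and let $\varepsilon\to0$ at fixed $T$. A specimen consists of $N$ facets, which we assume to be independent, and it breaks with the first of them.

We begin with a constant load applied for a time $e^{u/\varepsilon^2}$, with $u>0$. The theorem below gives

$$-\varepsilon^2\ln p\ \to\ \Phi(u)=\int_0^\beta(b_\lambda-u/\beta)_+\,d\lambda . \tag{5}$$

Suppose that $\varepsilon^2\ln N\to s$, with $0<s<\Phi(0)$. The survival probability $(1-p)^N$ tends to 1 if $\Phi(u)>s$ and to 0 if $\Phi(u)<s$. Hence $\varepsilon^2\ln\tau$ converges in probability to the root of $\Phi(u)=s$. When this root is at most $\beta b_\beta$, the positive part in eq. (5) can be dropped, and

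$$\ln\tau=(P_0/P)^4-\ln N+o(P^{-4}),\qquad P_0^4=\frac{\pi^3\eta^3Y'^2}{6\,kT_{\rm eff}}, \tag{6}$$

$$\boxed{\ \frac1{kT_{\rm eff}}=\int_0^{1/kT}\Big(\frac{g_\lambda}{\bar g}\Big)^3d\lambda\ } \tag{7}$$

Without disorder $T_{\rm eff}=T$, and the classical penny-crack barrier is recovered.

Now let the load increase in $K$ steps. Step $j$ has stress $\sqrt{q_j}\,P$ and lasts $t_j=e^{u_j/\varepsilon^2}$, where $1\le q_1<\dots<q_K$ and $u_j>0$. Choose radii $0=c_0\le c_1\le\dots\le c_K=M$. Put $q(r)=q_j$ and $U(r)=u_j$ for $c_{j-1}<r<c_j$, and put $U(c_j)=0$ for all $j$. Define

$$V(r)=\int_0^rq\,dw,\qquad J=V+U/\beta,\qquad J^*(g)=\max_{0\le r\le M}\,[\pi r^2g-J(r)]. \tag{8}$$

One may think of $c_j/\varepsilon$ as the radius of the crack at the end of step $j$.

**Theorem.** *For every $T>0$ and every law of $g$ with finite variance,*

$$\lim_{\varepsilon\to0}\,(-\varepsilon^2\ln p)=\Phi\equiv\min_{c_1,\dots,c_{K-1}}\int_0^\beta J^*(g_\lambda)\,d\lambda . \tag{9}$$

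The minimum exists because $J^*$ is continuous in the $c_j$. It does not depend on $M$, because for $g\le\bar g$ the bracket in eq. (8) is negative when $r>3\bar g/2$. For $K=1$ and $q_1=1$ we have $J^*(g)=(\pi g^3/3-u/\beta)_+$, which gives eq. (5).

To prove the theorem we first need to control cracks of arbitrary shape. Group the cells into square blocks of side $\ell=\lceil\varepsilon^{-1/6}\rceil$, numbered by the distance of their centres from the origin. Let $D_k$ be the union of the first $k$ blocks, and define $r_k$ by $\pi r_k^2=k\varepsilon^2\ell^2$. For definiteness the facet is $D_n$, with $r_n=M+o(1)$. Let $B(\omega)$ be the number of entirely broken blocks.

We write $X\lesssim Y$ for $X\le Ye^{o(\varepsilon^{-2})}$, uniformly in all indices and in the disorder. Since $n=O(\varepsilon^{-5/3})$, we have $2^n\lesssim1$ and $n!\lesssim1$.

**Lemma 1.** *(i) $W$ is nondecreasing, and $W(\omega\cup\omega')+W(\omega\cap\omega')\ge W(\omega)+W(\omega')$.*

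*(ii) There is $\delta_\varepsilon\to0$ such that $\varepsilon^3W(\omega)\le w(r_{B(\omega)})+\delta_\varepsilon$ and $\varepsilon^3W(D_k)\ge w(r_k)-\delta_\varepsilon$.*

*(iii) Breaking one cell changes $\varepsilon^3W$ by $O(\varepsilon)$.*

*Proof.* (i) Monotonicity is immediate from eq. (3). For the inequality, use the pointwise maximum and minimum of the two maximizers as trial functions. This preserves the sum of the integrals and does not increase the sum of the $Q$'s.

(ii) The set $D_k$ contains a disc of radius $r_k/\varepsilon-O(\ell)$, which gives the second bound. For the first, let $\varphi$ be the maximizer for $\omega$, so that $Q(\varphi)=O(\varepsilon^{-3})$. If a block contains an intact cell $e$, then every point $x$ of that block satisfies

$$\varphi(x)^2\le(\sqrt2\,\ell)^3\int_e\frac{[\varphi(x)-\varphi(y)]^2}{|x-y|^3}\,dy .$$

The integral of $\varphi^2$ over all such blocks is thus $O(\ell^3\varepsilon^{-3})$. Within them, $\varphi>\varepsilon^{-5/6}$ on an area that is only $O(\varepsilon^{-11/6})$.

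The function $\tilde\varphi=(\varphi-\varepsilon^{-5/6})_+$ is therefore supported on an area at most $B\ell^2+o(\varepsilon^{-2})$. It satisfies $Q(\tilde\varphi)\le Q(\varphi)$ and $\int\tilde\varphi\ge\int\varphi-O(\varepsilon^{-17/6})$. Symmetric decreasing rearrangement preserves the integral and does not increase $Q$ [16]. So $2\int\tilde\varphi-Q(\tilde\varphi)$ is at most the value of $W$ for a disc of that area.

(iii) By (i), the change is at most $W(D)-W(D\setminus x)$, where $D$ is the disc of radius $2M/\varepsilon$. Let $\varphi$ be the maximizer for $D$, and let $\chi$ be a Lipschitz bump of size $O(1)$ that equals 1 on the cell $x$. The trial function $\varphi(1-\chi)$ bounds the difference by $Q(\varphi\chi)=O(\varepsilon^{-2})$. ∎

By (i) the dynamics is monotone. When two processes use the same update times and random numbers, adding broken cells, raising the load or lowering the $g_x$ can only enlarge the broken set.

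Let $\rho$ be the product measure with probabilities $p_x$. At load factor $q$ the dynamics is reversible for the unnormalized weights $m(\omega)=\rho(\omega)e^{\beta q\varepsilon W(\omega)}$. Let $G_i$ be the sum of the $g_x$ in block $i$, and let $\Gamma_k/\varepsilon^2$ be the sum of the $k$ smallest $G_i$. A union bound over sets of blocks, together with (ii), gives

$$\rho(B\ge k)\lesssim e^{-\beta\Gamma_k/\varepsilon^2},\qquad m(B=k)\lesssim e^{-\beta[\Gamma_k-qw(r_k)]/\varepsilon^2}. \tag{10}$$

Every update preserves $m$. Hence a law that is initially bounded by $Cm$ stays so. Counting the expected number of updates that lead into a set $S$, we get for $t\ge1$

$$\mathrm{Prob}(\text{visit }S\text{ before time }t)\lesssim C\,t\,m(S). \tag{11}$$

*Upper bound on $p$.* By monotonicity we may start from $\rho$, which is bounded by $m$. Define the *level* of $\omega$ as the smallest $k$ with $\varepsilon^3W(\omega)\le w(r_k)+\delta_\varepsilon$. A configuration of level $k$ has $B\ge k$ and $\varepsilon^3W=w(r_k)+o(1)$. By (iii), these two properties also hold just after the level rises from below $k$ to at least $k$.

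Fix the step $j_*$ in which failure occurs, and the levels $k_1,\dots,k_{j_*-1}$ at the ends of the earlier steps. There are $\lesssim1$ choices. Set $c_j=\min\{r_{k_i}:j\le i<j_*\}$ for $j<j_*$, and $c_j=M$ for $j\ge j_*$.

Let $m_j$ be the weights in step $j$. On configurations of level $k_i$ we have $m_i\lesssim m_{i+1}e^{-\beta(q_{i+1}-q_i)w(c_i)/\varepsilon^2}$, because $c_i\le r_{k_i}$. By induction, the law during step $j$, restricted to the prescribed earlier levels, is

$$\lesssim m_j\exp\Big[-\frac\beta{\varepsilon^2}\sum_{i<j}(q_{i+1}-q_i)\,w(c_i)\Big].$$

Note also that $V(r)=q_jw(r)-\sum_{i<j}(q_{i+1}-q_i)w(c_i)$ on $[c_{j-1},c_j]$. Take any $k\ge1$ with $r_k\le3\bar g/2$. There are two cases.

- If $c_{j-1}<r_k<c_j$, the level rises through $k$ during step $j$. By eqs. (10) and (11), this has probability $\lesssim t_je^{-\beta[\Gamma_k-V(r_k)]/\varepsilon^2}$. For $j=1$ the initial level may already be at least $k$, but eq. (10) bounds this by the same quantity.
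- If $r_k$ is one of the $c_j$, the level equals $k$ at the end of some step $i$ with $c_i=r_k$. The same bound then holds without the factor $t_j$.

For given disorder, the prescribed history thus has probability $\lesssim e^{-\beta[\Gamma_k-J(r_k)]/\varepsilon^2}$ for every such $k$, and trivially for $k=0$.

Let $k(\lambda)$ be the largest of these indices that maximizes $\pi r_k^2g_\lambda-J(r_k)$. It is nonincreasing in $\lambda$. Taking the geometric mean of the bounds over $\lambda\in[0,\beta]$ gives

$$\exp\Big[-\sum_i\lambda_iG_{(i)}+\varepsilon^{-2}\int_0^\beta J(r_{k(\lambda)})\,d\lambda\Big].$$

Here $G_{(i)}$ is the $i$th smallest block energy, and $\lambda_i$ is the length of the interval $\{\lambda:k(\lambda)\ge i\}$. Summing over the possible orderings of the blocks,

$$\big\langle e^{-\sum_i\lambda_iG_{(i)}}\big\rangle\le n!\,e^{-\ell^2\sum_i\psi(\lambda_i)}=n!\exp\Big[-\varepsilon^{-2}\int_0^\beta\pi r_{k(\lambda)}^2\,g_\lambda\,d\lambda\Big].$$

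The $c_j$ lie on the grid $(r_k)$, whose mesh tends to zero. The discrete maximum therefore equals $J^*(g_\lambda)+o(1)$, and $p\lesssim e^{-\Phi/\varepsilon^2}$.

*The optimal weak region.* For the lower bound we construct a disorder profile and show that it breaks in time. Fix a small $\delta>0$. Until further notice, $U$, $J$ and $\Phi$ are computed with $u_j'=u_j-\delta$ in place of $u_j$, which raises $\Phi$ by at most $\delta$. Among the minimizers in eq. (9), choose one with the fewest nonempty intervals.

We use the area $a=\pi r^2$ as the variable. In this variable $V$ is convex. Put $z=\beta J^*(g_\beta)$, let $a_*$ be a point where this maximum is attained, and define

$$\Gamma(a)=z/\beta+\sup_{g\ge g_\beta}\,[ga-J^*(g)],\qquad\Psi=\Gamma-V .$$

The function $\Gamma$ is convex. It equals $g_\beta a$ for $a\le a_*$, and it equals $z/\beta$ plus the convex hull of $J$ for $a\ge a_*$. That hull lies between $V$ and $J$. Consequently

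$$\beta\Psi\le z+U\ \text{everywhere},\qquad\beta\Psi\ge z\ \text{for }a\ge a_*,\qquad\Psi\ \text{is concave on }[0,a_*],\quad\Psi(0)=0, \tag{12}$$

$$\max_a\,[ga-\Gamma(a)]=J^*(g)-z/\beta\qquad(g\ge g_\beta). \tag{13}$$

The slope $h(a)=\Gamma'(a)$ is nondecreasing and at least $g_\beta$. It is bounded, because $\beta\Psi$ returns to $z$ at $r=M$. This slope will be the local cell energy.

Let $z+H_j$ be the maximum of $\beta\Psi$ on interval $j$, so that $H_j\le u_j'$. If $i<j$ label consecutive nonempty intervals, then

$$H_i>u_j' . \tag{14}$$

Indeed, otherwise we could give interval $i$ to step $j$. This increases $V$ and preserves the inequality $\Gamma\le z/\beta+J$. By eq. (13) it does not increase $J^*(g)$ for $g\ge g_\beta$, so we would obtain a minimizer with fewer intervals.

Discard the steps with empty intervals and renumber the rest. We claim that $a_*\le\pi c_1^2$. This is clear if only one step remains. If several remain, then $H_1>0$, and $a_*>\pi c_1^2$ would give $\beta\Psi(c_1)>z$ by concavity, contrary to eq. (12). It follows that $\beta\Psi(c_j)=z$ for every $j\ge1$.

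Next we compute the probability of this profile. Let $h_k$ be the mean of $h$ on $[\pi r_{k-1}^2,\pi r_k^2]$, and put $I(h)=\int_0^\beta(g_\lambda-h)_+d\lambda$. Choose $\lambda\in[0,\beta]$ with $g_\lambda=h_k$, or $\lambda=0$ if $h_k\ge\bar g$. Then $I(h_k)=\psi(\lambda)-\lambda g_\lambda$.

Under the law tilted by $e^{-\lambda g}$, Chebyshev's inequality gives $|G_k/\ell^2-g_\lambda|\le\ell^{-1/2}$ with probability at least $1/2$, uniformly in $k$. Undoing the tilt,

$$\mathrm{Prob}\big[G_k\le\ell^2(h_k+\ell^{-1/2})\big]\ge\tfrac12e^{-\ell^2[I(h_k)+\beta\ell^{-1/2}]}.$$

Since $I$ is convex, these events occur in all blocks with probability $\gtrsim e^{-\Sigma/\varepsilon^2}$, where

$$\Sigma=\int I(h(a))\,da=\int_0^\beta\max_a\,[g_\lambda a-\Gamma(a)]\,d\lambda=\Phi-z . \tag{15}$$

On this event we raise every $g_x$ by at least $\ell^{-1/2}$, until $G_k=\ell^2(h_k+2\ell^{-1/2})$. This can only delay failure. The $G_k$ are now nondecreasing, and $\Gamma_k=\Gamma(\pi r_k^2)+o(1)$. It remains to show that such a facet fails with probability $\gtrsim e^{-z/\varepsilon^2}$.

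*Dynamics in the weak region.* Run the process at load factor $q$ in $D_k$, keeping all other cells intact, and put $F=\Gamma-qw$. The Dirichlet form is

$$\mathcal E(f)=\sum_{\zeta,\ x\notin\zeta}C(\zeta,x)\,[f(\zeta+x)-f(\zeta)]^2,$$

$$C(\zeta,x)=\frac{m(\zeta)\,m(\zeta+x)}{m(\zeta)+m(\zeta+x)}\ge p_x\,\rho(\zeta)\,e^{\beta q\varepsilon W(\zeta)}. \tag{16}$$

The next lemma uses the standard methods of canonical paths and flows [17].

**Lemma 2.** *(i) The relaxation time is $\lesssim\exp\{\beta\varepsilon^{-2}\max_{r\le r'\le r_k}[F(r)-F(r')]\}$.*

*(ii) Let $\nu$ be the law in which $D_l$ is broken, with $l\le k$, and the other cells of $D_k$ follow $\rho$. Then $|\nu(f)-f(D_k)|^2\le R\,\mathcal E(f)$ for all $f$, with $R\lesssim\exp\{\beta\varepsilon^{-2}\max_{r_l\le r\le r_k}F(r)\}$.*

*Proof.* List the cells $x_1,\dots,x_L$ block by block, and let $E_i$ consist of the first $i$.

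(i) The variance of $f$, multiplied by the total weight, is at most $\sum m(\omega)\rho(\omega')[f(\omega)-f(\omega')]^2$. Interpolate through the configurations equal to $\omega$ on $E_i$ and to $\omega'$ elsewhere, and apply the Cauchy–Schwarz inequality. By Lemma 1(i),

$$W(\omega)\le W(\omega\cap E_{i-1})+W(\omega\cup E_i)-W(E_{i-1}).$$

Sum over the cells of $\omega$ and $\omega'$ that do not enter the $i$th move. By eq. (16), each of the two moves between $\zeta$ and $\zeta+x_i$ receives a weight at most $Z_iC(\zeta,x_i)$, where

$$Z_i=\sum_\omega\rho(\omega)\,e^{\beta q\varepsilon[W(\omega\cup E_i)-W(E_{i-1})]}.$$

The relaxation time is thus at most $2L\max_iZ_i$.

Suppose that $x_i$ lies in block $l$, so that $D_{l-1}\subset E_{i-1}\subset E_i\subset D_l$. The probability that $\omega$ fills $l'-l$ blocks outside $D_l$ is at most $2^ne^{-\beta(G_{l+1}+\dots+G_{l'})}$, because the $G$'s are nondecreasing. Lemma 1(ii) now gives $Z_i\lesssim\max_{l\le l'\le k}e^{\beta[F(r_l)-F(r_{l'})]/\varepsilon^2}$.

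(ii) Let $\nu_i$ be $\rho$ conditioned on $E_i$ being broken. By eq. (16) and Cauchy–Schwarz, $|\nu_i(f)-\nu_{i-1}(f)|^2$ is at most the part of $\mathcal E(f)$ involving $x_i$, divided by $\rho(E_i\text{ broken})\,e^{\beta q\varepsilon W(E_{i-1})}$. If $x_i$ lies in block $l'$, this denominator is $\gtrsim e^{-\beta F(r_{l'})/\varepsilon^2}$. Sum over the cells outside $D_l$ and apply Cauchy–Schwarz again. ∎

By eq. (14) we can choose $v_j$ with $u_j'<v_j<u_j$, and with $v_j<H_{j-1}$ for $j\ge2$. These numbers strictly decrease. Replace the history by zero load followed by the retained steps, with durations $e^{v_j/\varepsilon^2}$, ending at the original final time. Since $\sum_{i\ge j}e^{v_i/\varepsilon^2}\le e^{u_j/\varepsilon^2}$ for small $\varepsilon$, the new load never exceeds the old one. Let $\Lambda_j$ be the set $D_k$ whose $r_k$ is nearest to $c_j$. During step $j$ we run the dynamics in $\Lambda_j$.

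In step 1 we have $F=\Psi$ on $[0,c_1]$. By eq. (12), $\Psi\ge0$, and $\Psi$ is still increasing wherever $\beta\Psi<z$. Its largest fall is therefore at most $u_1'/\beta$, and the relaxation time satisfies $t_{\rm rel}\lesssim e^{u_1'/\varepsilon^2}$. The total weight is $\lesssim1$ by eq. (10), and $m(\Lambda_1)\gtrsim e^{-z/\varepsilon^2}$.

The transition probabilities $K_t$ and the normalized Gibbs measure $\mu$ obey the spectral bound [17]

$$\left|\frac{K_t(\emptyset,\Lambda_1)}{\mu(\Lambda_1)}-1\right|\le\frac{e^{-t/t_{\rm rel}}}{\sqrt{\mu(\emptyset)\mu(\Lambda_1)}} .$$

Here $-\ln\mu(\emptyset)=O(\varepsilon^{-2}\ln\ell)$, because $g_x\ge\ell^{-1/2}$. Since $v_1>u_1'$, the right side tends to zero. Thus $\Lambda_1$ is entirely broken at the end of step 1 with probability $\gtrsim e^{-z/\varepsilon^2}$.

Consider now a step $j\ge2$, of duration $t=e^{v_j/\varepsilon^2}$, and suppose that $\Lambda_{j-1}$ is broken when it begins. With probability tending to one, every outer cell has been updated by then. Comparison with the zero-load process shows that the state dominates the law $\nu$ of Lemma 2(ii), with $D_l=\Lambda_{j-1}$. This comparison uses only updates outside $\Lambda_{j-1}$, so it is independent of the events required in earlier steps.

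Let $r^\circ$ be a point where $\Psi$ is maximal in interval $j-1$. The difference $F-\Psi=V-q_jw$ is nonincreasing on $[0,c_j]$ and constant on $[c_{j-1},c_j]$. By eq. (12),

- $F\ge F(c_j)$ on $[r^\circ,c_j]$;
- $\beta F(r^\circ)\ge\beta F(c_j)+H_{j-1}$;
- $\beta F\le\beta F(c_j)+u_j'$ on $[c_{j-1},c_j]$.

Let $A=\{B\ge k^\circ\}$, where $r_{k^\circ}$ is the grid point nearest to $r^\circ$. These three inequalities, with eqs. (10) and (11) and Lemma 2(ii), have the following consequences. First, $m(A)\lesssim m(\Lambda_j)$. Second, a process started from $\Lambda_j$ must visit $\{B=k^\circ\}$ in order to leave $A$, and it does so before time $t$ with probability $\lesssim te^{-H_{j-1}/\varepsilon^2}\to0$. Third, $R\,m(A)\lesssim e^{u_j'/\varepsilon^2}\ll t$.

Put $f(\omega)=K_t(\omega,\Lambda_j)/m(\Lambda_j)$. Reversibility and Cauchy–Schwarz give

$$f(\Lambda_j)=\sum_\omega\frac{K_{t/2}(\Lambda_j,\omega)^2}{m(\omega)}\ge\frac1{4m(A)}.$$

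Expanding in eigenfunctions and using $ye^{-yt}\le1/t$ gives $\mathcal E(f)\le f(\Lambda_j)/t$. Lemma 2(ii) then yields

$$\nu(f)\ge f(\Lambda_j)-\sqrt{Rf(\Lambda_j)/t}\ \ge\ f(\Lambda_j)/2 .$$

So $\Lambda_j$ is broken at the end of step $j$ with probability at least $m(\Lambda_j)/8m(A)\gtrsim1$.

The last $\Lambda_j$ is the whole facet. Combining the steps with eq. (15) gives $p\gtrsim e^{-\Phi/\varepsilon^2}$. Letting $\delta\to0$ completes the proof of the theorem. ∎

We can now test the damage integral. Step $j$ applied alone has the exponent

$$\Phi_j=\int_0^\beta(b_\lambda/q_j^2-u_j/\beta)_+\,d\lambda .$$

The sum $\sum_jt_j/\tau(P_j)$, where $P_j=\sqrt{q_j}\,P$, is exponentially small if $\min_j\Phi_j>s$ and exponentially large if $\min_j\Phi_j<s$. Eq. (2) therefore amounts to the claim that $\Phi=\min_j\Phi_j$. Giving the whole interval to one step in eq. (9) shows that $\Phi\le\min_j\Phi_j$ always holds.

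**Corollary.** *(a) If $\bar g^3\le2g_\beta^3$, then $\Phi=\min_j\Phi_j$ for every increasing sequence of steps.*

*(b) Suppose that some $\theta\in(0,\beta)$ satisfies*

$$\frac1\theta\int_0^\theta\frac{g_\lambda^3-g_\theta^3}{\bar g^3}\,d\lambda>\frac T{T_{\rm eff}} . \tag{17}$$

*Then there is a two-step history with $\Phi<\min(\Phi_1,\Phi_2)$.*

*Proof.* (a) Fix the $c_j$. For $g\le\bar g$, let $r(g)$ maximize $\pi r^2g-V(r)$, and define $j(g)$ by $c_{j-1}\le r(g)<c_j$. The index $j(g)$ is nondecreasing. The maximum value has derivative $\pi r(g)^2\ge\pi g^2/q_{j(g)}^2$ with respect to $g$. For $g\in[g_\beta,\bar g]$, write $b=\pi g^3/3$, $i=j(g_\beta)$ and $j=j(g)$. Integration gives

$$J^*(g)\ge b_\beta/q_i^2+(b-b_\beta)/q_j^2-u_j/\beta .$$

Choose $l$ to minimize $b_\beta/q_l^2-u_l/\beta$ among the indices $l\ge i$. This choice does not depend on $g$, and

$$J^*(g)-(b/q_l^2-u_l/\beta)\ge(2b_\beta-b)(q_i^{-2}-q_j^{-2})\ge0 .$$

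Since also $J^*\ge0$, the integral in eq. (9) is at least $\Phi_l$.

(b) Put $\bar b=\beta^{-1}\int_0^\beta b_\lambda d\lambda=b_0T/T_{\rm eff}$. Take $q_1=1$, $q_2^{-2}=1-\delta$, $u_1=\beta\delta\bar b$, $u_2=\delta^2$ and $c_1=g_\theta$. For small $\delta$, both $\Phi_1$ and $\Phi_2$ equal $\beta\bar b(1-\delta)+O(\delta^2)$.

Eq. (17) requires nonzero disorder, so $g_\lambda$ is strictly decreasing. For fixed $\lambda$ and $\delta\to0$, eq. (8) gives

$$J^*(g_\lambda)=\begin{cases}b_\lambda-\delta\bar b,&\lambda>\theta,\\ b_\lambda-\delta(b_\lambda-b_\theta)+O(\delta^2),&\lambda<\theta.\end{cases}$$

Since $J^*(g_\lambda)\le b_\lambda$ in all cases, Fatou's lemma gives

$$\limsup_{\delta\to0}\frac{\Phi-\beta\bar b}\delta\le-(\beta-\theta)\bar b-\int_0^\theta(b_\lambda-b_\theta)\,d\lambda .$$

By eq. (17), the right side is less than $-\beta\bar b$. ∎

In case (b), take a specimen with $\Phi<s<\min(\Phi_1,\Phi_2)$. It breaks with probability tending to one, although its damage integral is exponentially small and it would survive either step alone. The construction above identifies a mechanism: the long first step opens a crack in a weak region, the crack is arrested there, and the second step starts from it.

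A linear ramp cannot reveal this memory. A ramp that reaches $P$ at time $t$ stays below $P$, and exceeds $(1-\delta)P$ for a time $\delta t$. By monotonicity it has the constant-load exponent, as eq. (2) predicts. The same is true of increasing steps of comparable duration. Thus the violation does not conflict with the tests of these kinds in ref. [3].

We turn finally to the temperature, holding the law of $g$ fixed. Eq. (7) shows that $T_{\rm eff}\ge T$, and that the behaviour at low $T$ is set by the weakest cells. If $g\ge g_{\min}>0$, then $T_{\rm eff}\le T(\bar g/g_{\min})^3$, so disorder only multiplies the temperature. Suppose instead that $\mathrm{Prob}(g<y)$ is bounded below by a power of $y$ near zero. Then $g_\lambda\le\psi(\lambda)/\lambda=O(\lambda^{-1}\ln\lambda)$, and $T_{\rm eff}$ has a positive limit as $T\to0$. This limit gives an exact value to the three-dimensional disorder temperature estimated in ref. [9].

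For a gamma distribution, $g_\lambda=\bar g/(1+\lambda kT_*)$ with $kT_*=\sigma^2/\bar g$, and

$$T_{\rm eff}=\frac{2(T+T_*)^2}{2T+T_*}. \tag{18}$$

The left side of eq. (17) equals $1/4$ at $\theta=1/kT_*$. For this distribution the damage integral therefore fails whenever $T_{\rm eff}>4T$.

As an illustration, take $d=1$ nm, $2\eta=1$ J/m² and a scatter of about 14% in $g$, so that $T_*=1450$ K. Eq. (18) gives $T_{\rm eff}\simeq2990$ K at $T=300$ K and $T_{\rm eff}\simeq3030$ K at $T=380$ K. Frozen disorder can thus make $T_{\rm eff}$ both large and nearly constant.

It does not, however, make the lifetime at fixed load independent of $T$. Eq. (6) applies when $\ln\tau\le\beta b_\beta/\varepsilon^2$, which in this example is 5% of $(P_0/P)^4$. For longer lifetimes eq. (5) gives $\ln\tau\simeq\beta b_\theta/\varepsilon^2$, where $\theta$ solves $\int_0^\theta(b_\lambda-b_\theta)\,d\lambda=s$. This is an Arrhenius law in the true temperature, with a barrier that depends on the size of the specimen.

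To summarize, eq. (9) gives the exact failure exponent of a disordered elastic solid under increasing loads. It contains Pomeau's law, determines its effective temperature, and corrects the linear damage rule. The result is for coplanar cracks that can heal, and its application to a specimen assumes independent facets. It does not determine prefactors, so we have not fitted it to the experiments of ref. [3], where $(P_0/P)^4$ is only a few units. Decreasing loads, irreversible microcracks and the acoustic emission near failure remain to be treated. The predicted memory could be sought by following a very long preload with a short, slightly higher load.

**References**

[1] L. Golubović and S. Feng, Phys. Rev. A **43**, 5223 (1991).

[2] Y. Pomeau, C. R. Acad. Sci. Paris II **314**, 553 (1992).

[3] A. Guarino, S. Ciliberto and A. Garcimartín, Europhys. Lett. **47**, 456 (1999).

[4] M. A. Miner, J. Appl. Mech. **12**, A159 (1945).

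[5] S. Roux, Phys. Rev. E **62**, 6164 (2000).

[6] R. Scorretti, S. Ciliberto and A. Guarino, Europhys. Lett. **55**, 626 (2001).

[7] A. Politi, S. Ciliberto and R. Scorretti, Phys. Rev. E **66**, 026107 (2002).

[8] J. C. Verano-Espitia et al., Phys. Rev. E **110**, 064133 (2024).

[9] P. F. Arndt and T. Nattermann, Phys. Rev. B **63**, 134204 (2001).

[10] J. Kierfeld and V. M. Vinokur, Phys. Rev. Lett. **96**, 175502 (2006).

[11] M. Zaiser, P. Moretti, A. Konstantinidis and E. C. Aifantis, arXiv:0811.3611.

[12] V. G. Karpov and D. W. Oxtoby, Phys. Rev. B **54**, 9734 (1996).

[13] R. P. Sear, arXiv:cond-mat/0406019.

[14] T. Bodineau, B. Graham and M. Wouts, arXiv:1109.0449.

[15] I. N. Sneddon, Proc. R. Soc. Lond. A **187**, 229 (1946).

[16] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Lemma 7.17.

[17] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed. (AMS, 2017).
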